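\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\tra}{{}^{\mathrm t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
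\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\title{A generic Torelli theorem for pfaffian hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $m\ge4$ and $k\ge3$, the map which sends the congruence class of a skew-symmetric $2k\times2k$ matrix of linear forms in $m$ variables to its pfaffian hypersurface is either dominant or birational onto its image.

We also determine the dimension of this image in all cases, and show that the rank-$2$ bundle attached to a general pfaffian surface of degree at least $16$ is infinitesimally rigid. This settles the problems posed by Faenzi and Fania.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $2k$, and let $A$ be a skew-symmetric form on $V$ whose coefficients are linear forms on $\p^{m-1}$. The pfaffian of $A$ defines a hypersurface $Y_A$ of degree $k$. For general $A$, the cokernel of $A$ is an Ulrich sheaf $\cE_A$ of rank $2$ on $Y_A$. Congruent matrices give the same hypersurface, so there is a rational map:
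\[
\overline{\Pf}:(\C^m\otimes\wedge^2V^*)/\GL(V)\dashrightarrow|\OO_{\p^{m-1}}(k)|.
\]

This map was studied by Beauville in \cite{Be}. For $m\ge4$ and $k\ge3$, it is dominant exactly for surfaces of degree at most $15$ and threefolds of degree at most $5$. The proof of dominance there is a computer calculation by Schreyer. Beauville also showed that $\overline{\Pf}$ is generically injective for cubic fourfolds. For fourfolds of any degree, generic finiteness follows from the rigidity theorem of Mohan Kumar, Rao and Ravindra \cite{KRR}. For determinants, generic finiteness is due to Reichstein and Vistoli \cite{RV}; the symmetric case is treated in \cite{BR}.

Faenzi and Fania \cite{FF} proved that, for $4\le m\le k+1$, a general Palatini scroll $\mathbb P(\cE_A)\subset\p(V)$ determines its space of skew-symmetric forms. They left three problems about the base $Y_A$ of the scroll. The first two concern the Picard group of $Y_A$ and the deformations of $\cE_A$, for surfaces of degree at least $16$. The third asks whether $Y_A$ alone determines $A$ whenever $\overline{\Pf}$ is not dominant. Our main result answers all three.

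\begin{theorem*}
Let $m\ge4$ and $k\ge3$.
\begin{enumerate}[A)]
\item The image of $\overline{\Pf}$ has dimension
\[
\min\left\{\tbinom{k+m-1}{k}-1,\ mk(2k-1)-4k^2\right\}.
\]
\item Assume that $\overline{\Pf}$ is not dominant, that is, $m=4$ and $k\ge16$, or $m=5$ and $k\ge6$, or $m\ge6$. If $A$ is general, then every skew-symmetric matrix of linear forms whose pfaffian is a nonzero multiple of $\Pf(A)$ is congruent to $A$. In particular $\overline{\Pf}$ is birational onto its image.
\item Let $m=4$ and $k\ge16$. For general $A$ we have:
\[
\HH^1(Y_A,\Sym^2\cE_A(1-k))=0,\qquad
\hh^2(Y_A,\Sym^2\cE_A(1-k))=\tbinom{k+3}{3}-(2k-1)^2.
\]
For very general $A$, the hyperplane class generates $\Pic(Y_A)$.
\end{enumerate}
\end{theorem*}

\begin{remark}
In the range of B), a general Palatini scroll is thus determined up to projectivity by its base. By C), the obstruction space of $\cE_A$ is nonzero, and yet $\cE_A$ is a reduced isolated point of its moduli space. Our proof of A) also recovers the Beauville--Schreyer theorem without a computer.
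\end{remark}

As in Donagi's generic Torelli theorem \cite{Do}, we recover $A$ from infinitesimal data. For $m\ge5$ it is enough to use tangent spaces to the variety of pfaffians. For surfaces we also use its second fundamental form, which we compute by degenerating to a union of planes. The resulting linear algebra is handled with ideas from the rigidity theory of frameworks, see for instance \cite{Wh}.

\section{Basic constructions}

Set $S=\C[x_1,\dots,x_m]$ and $\cM_j=\wedge^2V^*\otimes S_{j+1}$. Let $P\subset S_k$ be the closure of $\Pf(\cM_0)$. We write $d_A$ and $d_A^2$ for the first and second differentials of the pfaffian at $A\in\cM_0$, extended by $S$-linearity to skew-symmetric matrices of any degree. The ideal $I_A$ of pfaffians of size $2k-2$ of $A$ satisfies $(I_A)_{k+j}=d_A(\cM_j)$.

\subsection{Pfaffians and rank-$2$ bundles}

We recall some facts from \cite[Section 2]{Be}. If $Y_A$ is smooth, which holds for general $A$ when $m\le6$, then $\cE_A$ is a rank-$2$ bundle with determinant $\OO(k-1)$ and $\HH^0(\cE_A(-1))=0$. If moreover $\cE_A$ is simple, then it determines $A$ up to congruence, and the stabilizer of $A$ in $\GL(V)$ is $\{\pm1\}$.

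\begin{lemma}\label{pic}
Let $m\in\{5,6\}$, or $m=4$ and $k\ge4$. For very general $f\in P$, the Picard group of $Y=\{f=0\}$ is generated by $\OO_Y(1)$, and $\cE_A$ is simple for every $A$ with $\Pf(A)=f$.
\end{lemma}

\begin{proof}
For $m=5,6$ the first statement is the Lefschetz theorem. For $m=4$, the surface $Y$ is a very general hyperplane section of a smooth pfaffian threefold, and $p_g(Y)>0$. Monodromy acts irreducibly on the vanishing cohomology, which therefore contains no nonzero Hodge class \cite[Section 3.3]{Vo}. This gives the first statement.

An endomorphism of $\cE_A$ of rank one would factor through some $\OO_Y(t)$. Then both $\cE_A(-t)$ and $\cE_A^*(t)=\cE_A(t+1-k)$ would have sections, which is impossible. So $\cE_A$ is simple.
\end{proof}

\subsection{The ideal of submaximal pfaffians}

The pfaffians of size $2k-2$ of the generic skew-symmetric matrix define a Gorenstein ring $R$ of codimension $6$. Its minimal resolution \cite{JPW} specializes at $A$ to a complex $F_\bullet$ of free $S$-modules:
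\begin{multline*}
0\to S(-3k)\to\wedge^2V(-2k-1)\to\fsl(V)(-2k)\to\Sym^2V(-k-1)\oplus\Sym^2V^*(1-2k)\\
\to\fsl(V)(-k)\xrightarrow{\ \partial\ }\wedge^2V^*(1-k)\xrightarrow{\ d_A\ }S.
\end{multline*}
Here $\partial g=\tra gA+Ag$, and $s\in\Sym^2V$ maps to $sA$. Let $\cH_i$ be the homology of $F_\bullet$, so that $\cH_0=S/I_A$. We call the elements of $\ker d_A$ \emph{syzygies}, and those of $\im\partial$ \emph{trivial syzygies}.

\begin{lemma}\label{lef}
Let $A$ be general. Then $\cH_i=0$ for $i>\max\{0,6-m\}$. Moreover:
\begin{enumerate}[i)]
\item if $m=5$, then $(\cH_0)_t=0$ for $2t>3k-6$, and $(\cH_1)_t=0$ for $2t<3k-4$;
\item if $m=4$, then $(\cH_2)_t=0$ for $2t<3k-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\ge6$ the complex is a resolution, since $R$ is Cohen--Macaulay. For $m=6$ it resolves a general Artinian reduction $G$ of $R$, of socle degree $3k-6$. For $m<6$, the $\cH_i$ are the Koszul homology modules of $6-m$ general linear forms on $G$.

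By \cite[Theorem 2.1]{JW}, the ring $R$ degenerates flatly to the Stanley--Reisner ring of the join of a sphere and a simplex. A general Artinian reduction of such a ring has the Lefschetz property, see \cite{PP} and \cite[Theorem 1.3]{KX}. Its quotient by a general linear form thus vanishes above half the socle degree. By semicontinuity, multiplication $G_{t-1}\to G_t$ by a general linear form is surjective for $2t>3k-6$. By duality it is injective for $2t<3k-4$. Both i) and ii) follow.
\end{proof}

\begin{definition}
The matrix $A$ is \emph{regular} if $(\cH_1)_k=0$, and $(\cH_i)_t=0$ for all $i\ge2$ and $t\le k+i$.
\end{definition}

For regular $A$, the kernel of $d_A$ on $\cM_0$ has dimension $4k^2-1$. By Lemma \ref{lef}, a general $A$ is regular if $m\ge6$, or if $m=5$ and $k\ge5$.

\subsection{Recovering the ideal and the matrix}

Set:
\[
J_A=\{q\in S_{k-1}\mid S_1q\subset(I_A)_k\}.
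\]
Given $q\in J_A$, choose $B_x\in\cM_0$, linear in $x\in S_1$, with $d_A(B_x)=xq$. We obtain syzygies:
\begin{equation}\label{K}
K_{x,y}=xB_y-yB_x\in\cM_1.
\end{equation}

\begin{lemma}\label{socle}
Let $A$ be regular, with $m=6$, or with $m\in\{4,5\}$ and $k\ge4$. If all the $K_{x,y}$ are trivial, then $q\in I_A$.
\end{lemma}

\begin{proof}
The class of $q$ lies in the socle of $\cH_0$, so it gives an element of $\Tor_m(\cH_0,\C)$ of degree $k+m-1$. Consider the spectral sequence $\Tor_a(\cH_i,\C)\Rightarrow F_{a+i}\otimes\C$. The first differential of our element is represented by the $K_{x,y}$, so it vanishes. The later ones land in subquotients of $\wedge^{m-1-i}S_1\otimes(\cH_i)_{k+i}=0$, with $i\ge2$. Since $F_m$ has no generator of degree $k+m-1$, the element is zero.
\end{proof}

Combining this with Lemma \ref{lef}, we get, for general $A$:
\begin{equation}\label{JI}
J_A=(I_A)_{k-1},\qquad\text{if $m=6$, or if $m=5$ and $k\ge7$.}
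\end{equation}
This use of the Lefschetz property to control a socle goes back to Migliore and Nagel, see \cite{MNZ}.

\begin{lemma}\label{ideal}
Let $m\ge4$, and let $A,A'$ be regular matrices defining the same smooth hypersurface $Y$. If $I_A=I_{A'}$, then $\cE_A\cong\cE_{A'}$.
\end{lemma}

\begin{proof}
We first check that $d_A$ is injective on constant matrices. If $d_A(C)=0$, then $xC=\partial g_x$ and $xg_y-yg_x=s_{x,y}A$, for some constant $g_x$ and $s_{x,y}$. Hence $xs_{y,z}+ys_{z,x}+zs_{x,y}=0$. This forces $s=0$, then $g=0$, then $C=0$.

It follows that $\wedge^2V^*$, $\fsl(V)$ and $\Sym^2V$ are the first three terms of the linear strand of the minimal resolution of $I_A$. So $I_A$ determines the map $s\mapsto sA$ up to isomorphism. The cokernel of its transpose is, up to a fixed twist, $\Sym^2\cE_A$.

The two orthogonal bundles $\Sym^2\cE_A(1-k)$ and $\Sym^2\cE_{A'}(1-k)$ thus have the same underlying bundle. Their forms differ by a self-adjoint automorphism. This has a square root which is a polynomial in it, so the forms are isometric. Their conic bundles $\mathbb P(\cE_A)$ and $\mathbb P(\cE_{A'})$ are therefore isomorphic over $Y$. Hence $\cE_{A'}\cong\cE_A\otimes L$ with $L^2\cong\OO_Y$. As $Y$ is simply connected, $L$ is trivial.
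\end{proof}

\section{Sextic threefolds}

The case $(m,k)=(5,6)$ lies just outside the range of \eqref{JI}. We treat it by means of an explicit matrix.

\begin{lemma}\label{sextic}
For $(m,k)=(5,6)$ and general $A$, we have $J_A=(I_A)_5$.
\end{lemma}

\begin{proof}
For general $A$, Lemma \ref{lef} gives $\dim(I_A)_5=66$ and $\dim(S/I_A)_6=23$. By semicontinuity, it suffices to find one $A$ with $\dim(S/I_A)_6\le23$ and $\dim J_A=66$.

Let $V$ be the space of polynomials $u(z)$ of degree at most $11$, with its $\SL_2$-invariant symplectic form. To a binary quartic $Q$ we attach the skew-symmetric form given by the Lam\'e operator:
\[
u\mapsto Qu''-5Q'u'+\tfrac{55}{6}Q''u.
\]
This defines an $\SL_2$-equivariant matrix $A$. Thus $I_A$ is described by covariants of the quartic, and multiplication by $S_1$ is described by transvection with $Q$.

Let a dot denote $\sqrt Q\,d/dz$, and set $\wp=Q'^2/(4Q)-Q''/3$. Then $\dot\wp^2=4\wp^3-g_2\wp-g_3$, where $g_2,g_3$ are the invariants of $Q$. A covariant of order $n$ has the form $Q^{n/4}\Phi$, with $\Phi$ a polynomial in $\wp,\dot\wp,g_2,g_3$. Up to scalars, its transvectants with $Q$ of orders $n+4$, $n+2$, $n$, $n-2$ are:
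\begin{gather*}
D_0\Phi=\Phi,\qquad D_1\Phi=\dot\Phi,\qquad D_2\Phi=\ddot\Phi-\tfrac{n(n+2)}4\wp\Phi,\\
D_3\Phi=\dddot\Phi-\tfrac{3n^2}4\wp\dot\Phi+\tfrac{n(n+1)(n-4)}8\dot\wp\Phi.
\end{gather*}

The space $(I_A)_5$ consists of the following covariants, of orders $20,16,12,8,4,0$:
\begin{equation}\label{cov}
1,\quad\wp,\quad\wp^2-\tfrac{31}{768}g_2,\quad g_2\wp-\tfrac{20}{27}g_3,\quad g_3\wp+\tfrac{729}{8192}g_2^2,\quad g_2g_3.
\end{equation}
To see this, take first $Q=z^2$. The eigenvalues of the operator are proportional to $-35,-29,-17,1,25,55$, each taken twice. Their product and the sum of their inverses are nonzero. So $\Pf(A)\ne0$, and the invariant $g_2g_3$ occurs. Next, modulo $\Pf(A)$, the pfaffian adjugate is proportional to $u_0\wedge u_1$, where $u_0,u_1$ are two power series solutions. Its components are thus the odd transvectants of $u_0$ and $u_1$. For $Q=1+6cz^2+ez^4$ at $z=0$, the first five are nonzero constant multiples of:
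\[
1,\quad c,\quad675c^2-31e,\quad61c^3+47ce,\quad14753c^4-3818c^2e+729e^2.
\]
Here $\wp=-4c$, $g_2=16(e+3c^2)$ and $g_3=64(ce-c^3)$, which gives \eqref{cov}.

Now apply $D_0,D_1,D_2$ to \eqref{cov}. We obtain all covariants of degree $6$ whose order is different from $12,8,0$. In orders $12$ and $8$ we obtain the kernels of the linear forms:
\begin{equation}\label{forms}
\begin{aligned}
(\wp^3,g_2\wp,g_3)&\mapsto(-233,1280,1728),\\
(g_2\wp^2,g_3\wp,g_2^2)&\mapsto(-1064,-729,8192).
\end{aligned}
\end{equation}
The invariants of degree $6$ form a plane, which contains $\Pf(A)\in I_A$. Hence $\dim(S/I_A)_6\le13+9+1=23$, so equality holds.

Finally, $(S/I_A)_5$ is multiplicity free, with components of orders $14,12,10,8,6,4$. We exhibit one transvectant of each:
\begin{gather*}
D_3\dot\wp=288\wp^3-207g_2\wp-\tfrac{549}2g_3,\qquad D_2g_2=-42g_2\wp,\\
D_1(\wp\dot\wp)=10\wp^3-\tfrac32g_2\wp-g_3,\qquad D_0g_3=g_3,\\
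D_1(g_2\dot\wp)=6g_2\wp^2-\tfrac12g_2^2,\qquad D_0g_2^2=g_2^2.
\end{gather*}
None is killed by \eqref{forms}. So $S/I_A$ has no socle in degree $5$, and $\dim J_A=66$.
\end{proof}

\section{Linear equations on a union of planes}

In this section we study a system of linear equations attached to $k\ge15$ planes in $\p^3$. It will appear in the next section as a limit of $d_A$.

\subsection{The equations}

Fix general planes $H_i=\{\ell_i=0\}$, indexed by the vertices of the complete graph on $\{1,\dots,k\}$. Each edge $e$ gives a line $L_e$, and each triangle $T$ gives a point $p_T$. We work in a general affine chart. On each line we choose an affine coordinate $t$, and we write $t_T$ for its value at $p_T$.

Let $\g=\fsl_2$, with $\la a,b\ra=\tr(ab)$. For each edge $e=il$, choose a general $z_e\in\C$ and general elements $a_{il}=-a_{li}$ and $\rho_{il}=-\rho_{li}$ of $\g$. For $j\in\{0,1\}$, a \emph{cochain of degree $j$} is a collection of $\g$-valued functions $\xi_{il}=-\xi_{li}$ on the lines, of the form:
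\[
\xi_e=(\text{polynomial of degree at most $j$ in $t$})+\frac{r_e}{t-z_e}.
\]
It is \emph{pole-free} if all $r_e$ vanish. For an oriented triangle $T=iln$, set:
\[
w_T=a_{il}+a_{ln}+a_{ni},\qquad\xi_T=(\xi_{il}+\xi_{ln}+\xi_{ni})(p_T).
\]
Our equations are:
\begin{align}
\la w_T,\xi_T\ra&=0\qquad\text{for all triangles $T$,}\label{T}\\
\la\rho_e,r_e\ra&=0\qquad\text{for all edges $e$.}\label{E}
\end{align}

The complex of polynomials of degree at most $j$ on the planes, lines and points computes the cohomology of $\OO(j)$ on $\bigcup H_i$. So polynomials $\eta_i$ on the $H_i$ which agree on the lines come from a global one. Likewise, a pole-free cochain with all $\xi_T=0$ is a \emph{coboundary} $\eta_i-\eta_l$.

We call \emph{trivial} the solutions $\xi_{il}=\eta_i-\eta_l+[\omega,a_{il}]$, where $\omega$ is a global $\g$-valued polynomial of degree at most $j$. Since $\xi_T=[\omega(p_T),w_T]$ determines $\omega$, they form a space of dimension $\tau k$, with $\tau=3$ for $j=0$ and $\tau=9$ for $j=1$.

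All parameters being general, every rank statement about these data is invariant under relabelling the vertices. We refer to this as \emph{symmetry}. We use it in the following two ways.

\begin{lemma}\label{rado}
Let $(W_e)_{e\in E}$ be finitely many subspaces of a finite-dimensional vector space. Assume that $r(F)=\dim\sum_{e\in F}W_e$ is invariant under a transitive group of permutations of $E$.
\begin{enumerate}[i)]
\item One can choose $\min\{|E|,r(E)\}$ independent vectors from distinct $W_e$. They can be taken general, or from prescribed spanning sets.
\item If the group is primitive, $\dim W_e\le1$ and $r(E)\ge2$, then the $W_e$ are distinct lines.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rado's theorem \cite[Section 11.2]{Ox}, the largest number of such vectors is the minimum of $r(F)+|E\setminus F|$. This function is submodular, so the union of its minimizers is a minimizer. That union is invariant, hence equal to $\emptyset$ or $E$. The second assertion of i) follows by multilinearity of minors. For ii), equality of the $W_e$ is an invariant equivalence relation.
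\end{proof}

Recall that the symmetric group on $n\ge7$ letters is primitive on pairs and on triples.

\subsection{The rank of the equations}

Suppose that a vertex $v$ is joined to $n$ earlier vertices. The part of \eqref{T} which involves the new unknowns is:
\begin{equation}\label{star}
\la w_{vil},\ \xi_{vi}(p_{vil})-\xi_{vl}(p_{vil})\ra=0,\qquad1\le i<l\le n.
\end{equation}
We call it the \emph{block of size $n$}. The system \eqref{T} is block triangular, with diagonal blocks of sizes $1,\dots,k-1$. Within one block the vectors $w_{vil}$ are general, because the $a_{il}$ are.

\begin{lemma}\label{block}
On pole-free unknowns, the block of size $n\ge2$ has rank $\min\{\binom n2,\ 3(j+1)n-\tau\}$.
\end{lemma}

\begin{proof}
All the differences in \eqref{star} vanish if and only if the $\xi_{vi}$ come from one polynomial on $H_v$. This condition has codimension $3(j+1)n-\tau$. Now apply Lemma \ref{rado}.
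\end{proof}

\begin{lemma}\label{free}
For $j=0$, all pole-free solutions of \eqref{T} are trivial. For $j=1$ and $k\ge16$, they form a space of dimension at most $9k+62$.
\end{lemma}

\begin{proof}
Set $b=6(j+1)$. We build the graph in steps, imposing \eqref{T} for the triangles present. On the vertices $1,\dots,b$ the equations are independent by Lemma \ref{block}. So the solutions have dimension $\tau b+c$, where $c=7$ for $j=0$ and $c=68$ for $j=1$. Joining a further vertex to $1,\dots,b$ increases the dimension by at most $\tau$.

Now add the remaining $\binom{k-b}2$ edges one at a time. A new unknown $\xi_e$ is determined by the $b$ triangles $e\cup\{v\}$, $v\le b$, so the dimension never grows. If it drops at each step, we end with at most $\tau k+c-\binom{k-b}2$, and we are done.

Otherwise there is a step at which every solution extends to the new edge $e$, for general $a_e$. The extension $\xi_e$ is a rational function of $a_e$. Differentiating $\la w_T,\xi_T\ra=0$ with respect to $a_e$ gives $\xi_T=M(t_T)w_T$ for our $b$ triangles. Here $M$ is an endomorphism of $\g$ with entries of degree at most $j$. The $b$ conditions $\la w_T,M(t_T)w_T\ra=0$ are taken at general points, so they kill the symmetric part of $M$. Thus, for these triangles:
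\begin{equation}\label{rot}
\xi_T=[\omega_e(t_T),w_T],
\end{equation}
with $\omega_e$ of degree at most $j$.

By symmetry, each solution on the complete graph satisfies \eqref{rot} for any edge $e$ and any $b$ triangles containing it. As $b-1$ triangles determine $\omega_e$, one $\omega_e$ works for all $T\supset e$. Hence $\omega_{vi}-\omega_{vl}$ is parallel to $w_{vil}$ at $p_{vil}$. So the $\omega_{vi}$ solve \eqref{star} with each $w_{vil}$ replaced by a general vector orthogonal to it, and these vectors are again general. By Lemma \ref{block}, the $\omega_e$ glue on each plane, hence to a global $\omega$. Then $\xi-[\omega,a]$ is a coboundary, so all solutions are trivial.
\end{proof}

\begin{lemma}\label{rank}
Let $j=0$. For $k=15$, the equations \eqref{T} and \eqref{E} are independent. For $k\ge16$, the solutions of \eqref{T} have dimension at most $3k+118$, and the solutions of \eqref{T} and \eqref{E} are trivial.
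\end{lemma}

\begin{proof}
Look at the matrix of \eqref{T}. If we let $z_e$ tend to $t_T$ and rescale, a general column corresponding to $r_e$ tends to the coordinate vector of the row $T$. We then say that $e$ \emph{absorbs} $T$. To bound the rank from below, we may count the absorbed rows, and then delete them together with the pole columns of the absorbing edges.

We view a set of rows of \eqref{star} as a graph $\Gamma$ on $\{1,\dots,n\}$.

\begin{claim}\label{sparse}
The rows $\Gamma$ are independent if every subgraph with $\nu\ge1$ vertices has at most $6\nu-3$ edges.
\end{claim}

\begin{proof}[Proof of the claim]
By the matroid union theorem \cite[Section 11.3]{Ox}, $\Gamma$ splits into three forests and three graphs whose edges can be assigned to distinct endpoints. Pair these off, and specialize $w_{vil}$ on the three pairs to the three vectors of an orthonormal basis. The block splits into three scalar systems. Independence is an open condition, so we may specialize the poles separately in each. Let $vi$ absorb the row assigned to $i$. What is left is the incidence matrix of a forest, whose rows are independent.
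\end{proof}

The blocks of size $n\le6$ have independent rows without using any pole, since they are unions of three forests. For $n=7$ only three further rows are needed, and they can be assigned to the vertex $7$. So the $27$ edges in $\{1,\dots,8\}$ other than $\{7,8\}$ are free to absorb rows elsewhere. By Claim \ref{sparse}, the blocks of size $8\le n\le12$ have independent rows.

Choose disjoint sets of $3$, $10$ and $12$ free edges. Let them absorb the triangles which they form with the vertices $14$, $15$ and $16$ respectively. In the block of size $15$, discard six more rows, with indices in $\{9,\dots,15\}$. The blocks of size $13,14,15$ have now lost $3,10,18$ rows, and each index belongs to at most $7$ lost rows of a block. The numbers $3,10,18$ are the values of $\binom\nu2-(6\nu-3)$ for $\nu=13,14,15$. Hence the remaining rows satisfy Claim \ref{sparse}.

Thus \eqref{T} has independent rows for $k=15$, and rank at least $554$ for $k=16$. The solutions have dimension $175$ in the first case, and at most $166=3\cdot16+118$ in the second. Each further block has rank $6n-3$, as we see by adding vertices of degree $6$ to $\Gamma$. So the bound $3k+118$ holds for all $k\ge16$.

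Finally, we apply Lemma \ref{rado} to the components of the $r_e$, seen as linear forms on the solutions of \eqref{T}. By Lemma \ref{free}, their common kernel consists of the trivial solutions. Their rank is therefore $130\ge\binom{15}2$ for $k=15$, and at most $118<\binom k2$ for $k\ge16$. The lemma follows.
\end{proof}

\subsection{Relations among the equations}

From now on $k\ge16$. The triangles containing an oriented edge are given the induced orientation. Set:
\[
\cN=\Big\{(\lambda_T)\ \Big|\ \sum_{T\supset e}\lambda_Tw_T=0\text{ for all }e\Big\},
\]
where the scalars $\lambda_T$ do not depend on orientation. For $\lambda\in\cN$ and a cochain $\xi$ of degree $1$, put:
\[
v_e(z)=\sum_{T\supset e}\frac{\lambda_Tw_T}{t_T-z},\qquad
u_e(z)=\sum_{T\supset e}\frac{\lambda_T\xi_T}{t_T-z}.
\]
If $\xi$ is trivial, then $u_e(z)=[\omega(z),v_e(z)]$. The space of linear relations among \eqref{T} and \eqref{E} in degree $0$ is:
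\[
N_\rho=\{\lambda\in\cN\mid v_e(z_e)=\lambda_e\rho_e\text{ for some scalars }\lambda_e\}.
\]
By Lemma \ref{rank}, the linear forms $\lambda_e$ on $N_\rho$ span a space of dimension at least $\binom k2-118\ge2$. By Lemma \ref{rado}, they are nonzero and pairwise non-proportional.

We say that $\lambda\in N_\rho$ is \emph{degenerate} if some nontrivial solution of \eqref{T} of degree $1$ satisfies:
\begin{equation}\label{C}
\lambda_er_e=0,\qquad\la u_e(z_e),\rho_e\ra=0,\qquad\text{for all }e.
\end{equation}

\begin{prop}\label{deg}
The degenerate elements have codimension at least $2$ in $N_\rho$.
\end{prop}

The idea is to let $\rho$ vary, so that $\lambda$ moves freely in $\cN$. Fix an edge $e_0$, and set $\cN'=\{\lambda\in\cN\mid v_{e_0}(z_{e_0})=0\}$. This has codimension $3$ in $\cN$, since $v_{e_0}(z_{e_0})$ takes the general value $\rho_{e_0}$. Let $\cF$ be the space of solutions of \eqref{T} of degree $1$ with no pole outside $e_0$. By Lemma \ref{free}, we have $\dim\cF=9k+r$ with $r\le65$.

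Call $\lambda\in\cN$ \emph{bad} if the linear forms $\xi\mapsto\la u_e(z_e),v_e(z_e)\ra$, for $e\ne e_0$, have rank less than $r$ on $\cF$. Equivalently, they all vanish on some nontrivial element. The bad elements form a closed cone, which does not depend on $\rho$.

\begin{lemma}\label{bad}
Some $2$-dimensional subspace of $\cN'$ contains no nonzero bad element.
\end{lemma}

\begin{proof}
Choose four \emph{outer} vertices, including those of $e_0$. The other $n=k-4\ge12$ vertices, and the edges and triangles which they span, are called \emph{inner}. Replace $a_e$ by $sa_e$ on the inner edges, and let $s$ tend to $0$. Let $\cF_0$ be the limit of $\cF$. Its elements satisfy the original equations on the inner triangles, and the equations with $s=0$ on the others.

Let $\cN^{\rm in}\subset\cN'$ be the subspace supported on the inner triangles. It does not depend on $s\ne0$. Let $\cN^{\rm out}$ be the limit of the subspace of $\cN'$ supported on the other triangles. Counting equations, unknowns and trivial solutions gives:
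\[
\dim\cN^{\rm in}\ge\tbinom n3-3\tbinom n2+3n\ge58,\qquad
\dim\cN^{\rm out}\ge\tbinom n2-3n-5\ge25.
\]
By semicontinuity, it suffices to find our subspace in $\cN^{\rm in}\oplus\cN^{\rm out}$, for $s=0$.

An inner edge $e$ lies in four non-inner triangles, whose vectors $w_T$ satisfy a unique linear relation. So for $s=0$ we have $v_e=c_e\hat v_e$, where $c_e$ is a linear form on $\cN^{\rm out}$. The function $\hat v_e$ depends neither on $\lambda$ nor on the inner $a_{il}$, and it is regular at the inner points $p_T$.

By Lemma \ref{block}, the equations of the triangles with at least two outer vertices are independent. Hence the $c_e$ have no common zero in $\cN^{\rm out}\setminus\{0\}$. By Lemma \ref{rado}, the forms $c_e$ and $\lambda_T$, for inner $e$ and $T$, define distinct hyperplanes of $\cN^{\rm in}\oplus\cN^{\rm out}$.

\begin{claim}\label{phi}
The forms $\phi_{e,T}(\xi)=\la\xi_T,\hat v_e(t_T)\ra$, for inner $e\subset T$, have rank at least $r$ on $\cF_0$.
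\end{claim}

\begin{proof}[Proof of the claim]
Let $\xi$ be in their kernel, and let $T$ be inner. The vectors $\hat v_e(t_T)$, $e\subset T$, span at least a plane. Indeed, when $p_T$ approaches an outer plane $H_v$, the direction of $\hat v_{il}(t_T)$ tends to that of $a_{vi}-a_{vl}$. Together with the original $w_T$, which is general, they span $\g$. So $\xi_T=0$. Subtracting a coboundary, we may assume that $\xi$ vanishes on the inner edges.

Fix an outer vertex $v$. The $\xi_{vi}$ solve \eqref{star} with $w_{vil}=a_{vi}-a_{vl}$. We show that:
\begin{equation}\label{apex}
\xi_{vi}=\eta_v+[\omega_v,a_{vi}],
\end{equation}
with $\eta_v,\omega_v$ affine on $H_v$. These solutions form a space of dimension $18$. So it suffices to prove \eqref{apex} when the $a_{vi}$ are specialized to the vertices $b_1,\dots,b_4$ of a tetrahedron, each taken at least three times.

Given two general sets of at least three lines in a plane, affine functions on the lines which agree where the two sets cross come from one affine function. It is enough to check this for the sets $\{x=0,1,2\}$ and $\{y=0,\ y=1,\ y=x+2\}$. There the first five lines allow only $1,x,y,xy$, and the sixth excludes $xy$. Apply this to $\la b_g-b_h,\xi_{vi}\ra$ on the groups $g$ and $h$. We find that $\xi_{vi}$ is an affine function $\eta_g$ on the group $g$, with $\la b_g-b_h,\eta_g-\eta_h\ra=0$. A tetrahedron is infinitesimally rigid, so \eqref{apex} follows.

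Subtracting a coboundary, we may take $\eta_v=0$. For outer $v,v'$ and inner $i$, the equation of $vv'i$ now reads, at the point $p_{vv'i}$:
\[
\big\la w_{vv'i},\ (\xi_{vv'}-[\omega_v,a_{vv'}])+[\omega_{v'}-\omega_v,a_{v'i}]\big\ra=0.
\]
The $n\ge12$ triples $(w_{vv'i},a_{v'i},p_{vv'i})$ are general. For $vv'\ne e_0$, they force the two affine functions $\xi_{vv'}-[\omega_v,a_{vv'}]$ and $\omega_{v'}-\omega_v$ on $L_{vv'}$ to vanish, as these have $12$ coefficients in all. Agreement on these five lines glues the $\omega_v$ to a global $\omega$. The equations for $e_0$ then kill the $9$ coefficients of $\xi_{e_0}-[\omega,a_{e_0}]$. So $\xi$ is a trivial solution for $s=0$, and the kernel has dimension at most $9k$.
\end{proof}

By Claim \ref{phi} and Lemma \ref{rado}, there are $r$ distinct inner edges $e$ and inner triangles $T(e)\supset e$ such that the $\phi_{e,T(e)}$ are independent. Since $r\le65<\binom n2$, some inner edge and some inner triangle are unused. By symmetry, we can avoid any prescribed edge, or any prescribed triangle.

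Consider the $r\times r$ minors of the forms $\la u_e(z_e),v_e(z_e)\ra$ on $\cF_0$, for inner $e$, as functions of $\lambda$ and of the $z_e$. The residue of $\la u_e,v_e\ra$ at an inner point $t_T$ is $-\lambda_Tc_e\phi_{e,T}$. So each choice as above gives a minor which, for fixed $\lambda$, is not identically zero in $z$ as long as all $c_e\lambda_{T(e)}$ are nonzero.

Suppose that all minors vanish on an irreducible hypersurface. Avoiding $e$, we see that its equation does not involve $z_e$, for any $e$. It must then be one of the hyperplanes $c_e=0$ or $\lambda_T=0$. Avoiding this $e$ or $T$ gives a contradiction. Hence, for general $z$, the minors vanish in codimension at least $2$, and a general $2$-dimensional subspace will do.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deg}]
Suppose that, for general $\rho$, the degenerate elements contain a hypersurface $D$. The space $N_\rho$ is cut in $\cN$ by $2\binom k2$ equations. So the pairs $(([\rho_e])_e,\lambda)$ with $\lambda\in D$ form a family of dimension at least $\dim\cN-1$.

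At a general point of $D$ at most one $\lambda_e$ vanishes, so we may choose $e_0$ with $\lambda_e\ne0$ for $e\ne e_0$. Then $\lambda$ is bad by \eqref{C}, and it determines $[\rho_e]$ for all $e\ne e_0$. If $\lambda_{e_0}\ne0$ too, we get a hypersurface of bad elements in $\cN$. If $\lambda_{e_0}=0$, we get bad elements filling a subset of $\cN'$ of dimension at least $\dim\cN-3=\dim\cN'$. Both contradict Lemma \ref{bad}.
\end{proof}

\section{The first two differentials of the pfaffian}

Let $m=4$, and let $N_A\subset S_k^*$ be the annihilator of $(I_A)_k$. For $\lambda\in N_A$ we define:
\[
\Psi_\lambda:(\cH_1)_{k+1}\to(\wedge^2V^*)^*,\qquad\Psi_\lambda(K)(C)=\lambda(d_A^2(K,C)).
\]
This is well defined. Indeed, differentiating $d_A(\partial g)=0$ with respect to $A$ shows that $d_A^2(\partial g,C)\in I_A$. The goal of this section is the following result.

\begin{thm}\label{surf}
Let $m=4$ and let $A$ be general. If $k\le15$, then $(I_A)_k=S_k$. If $k\ge16$, then $A$ is regular, and $\Psi_\lambda$ is injective for all $\lambda$ outside a subset of codimension at least $2$ in $N_A$.
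\end{thm}

The proof consists of two degenerations.

\subsection{Degenerating to a union of planes}

We write skew-symmetric matrices in $2\times2$ blocks $X_{il}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $X_{ii}$ is scalar, and $X_{li}$ is the adjugate of $X_{il}$. Let $\ell$ have diagonal blocks $\ell_i$ and no others. For $I\subset\{1,\dots,k\}$, let $X_I$ be the principal submatrix, and set $F_I=\prod_{i\notin I}\ell_i$. We have:
\begin{gather*}
\Pf(\ell+\epsilon X)=\sum_I\epsilon^{|I|}F_I\Pf(X_I),\qquad\Pf(X_{\{1,2\}})=X_{11}X_{22}-\det X_{12},\\
\Pf(X_{\{1,2,3\}})=X_{11}X_{22}X_{33}-\sum_{\rm cyclic}X_{11}\det X_{23}+\tr(X_{12}X_{23}X_{31}).
\end{gather*}

Filter $S_{k+j}$ by the ideal $(F_i)$ of the lines and the ideal $(F_e)$ of the points. Splitting this filtration, we get:
\[
S_{k+j}\cong\Big(\sum_iF_iS_{j+1}\Big)\oplus\bigoplus_e\HH^0(L_e,\OO(j+2))\oplus\bigoplus_T\C.
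\]
Rescale the three summands by $\epsilon^{-1},\epsilon^{-2},\epsilon^{-3}$. As $\epsilon\to0$, the differentials of $X\mapsto\Pf(\ell+\epsilon X)$ tend to those of:
\[
\Phi(X)=\Big(\sum_iF_iX_{ii},\ \big(\Pf(X_e)|_{L_e}\big)_e,\ \big(\Pf(X_T)(p_T)\big)_T\Big).
\]

We take these differentials at a linear matrix $h$ with $h_{ii}=0$. An element $B\in\cM_j$ lies in $\ker d\Phi$ if and only if $B_{ii}=\ell_is_i$ with $\sum s_i=0$, and:
\begin{equation}\label{NA}
\begin{aligned}
\tr(B_{12}h_{21})&=0\quad\text{on }L_{12},\\
\tr(B_{12}h_{23}h_{31}+h_{12}B_{23}h_{31}+h_{12}h_{23}B_{31})&=0\quad\text{at }p_{123}.
\end{aligned}
\end{equation}
Here and below, $12$ and $123$ stand for an arbitrary edge and triangle. Let $\sigma_j$ be the dimension of the space of solutions of \eqref{NA}, in the unknowns $B_e|_{L_e}$. Adding the diagonal blocks and the blocks which vanish on the lines, we find:
\begin{equation}\label{count}
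\dim\ker d\Phi=
\begin{cases}
4k^2-1+(\sigma_0-3k)&\text{on }\cM_0,\\
14k^2-k-4+(\sigma_1-9k)&\text{on }\cM_1.
\end{cases}
\end{equation}
For $k\ge7$ and general $A$, Lemma \ref{lef} shows that the trivial syzygies in $\cM_0$ and $\cM_1$ have dimensions $4k^2-1$ and $14k^2-k-4$.

A linear form which kills $d\Phi(\cM_0)$ has components $\mu_e\in\HH^0(L_e,\OO(2))^*$ and $\lambda'_T\in\C$ on the last two summands. For any $2\times2$ matrix $y$ of linear forms, they satisfy:
\begin{equation}\label{stress}
\mu_{12}(\tr(yh_{21}))=\sum_{T\supset12}\lambda'_T\tr(yh_{23}h_{31})(p_T).
\end{equation}
For $B\in\ker d\Phi\subset\cM_1$, the limit of the condition $\Psi_\lambda(B)=0$ implies, for any constant $2\times2$ matrix $c$:
\begin{equation}\label{hess}
\mu_{12}(\tr(cB_{21}))=\sum_{T\supset12}\lambda'_T\tr\big(c(B_{23}h_{31}+h_{23}B_{31})\big)(p_T).
\end{equation}

\subsection{Degenerating the blocks to scalars}

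Set $m_e=t-z_e$, and take on $L_e$:
\[
h_e=m_e(1+\delta a_e)+\delta^2\rho_e.
\]
We let $\delta$ tend to $0$, and we put $\lambda_T=\lambda'_T\,(m_{12}m_{23}m_{31})(p_T)$.

\begin{lemma}\label{limit}
Limits as $\delta\to0$ have the following properties.
\begin{enumerate}[i)]
\item A limit of solutions of \eqref{NA} has the form $B_e=m_e\xi_e$, where $\xi$ solves \eqref{T} and \eqref{E}.
\item A limit of vectors $(\lambda_T)$ satisfying \eqref{stress} lies in $N_\rho$.
\item If \eqref{hess} holds along the way, then the limits satisfy \eqref{C}.
\end{enumerate}
\end{lemma}

\begin{proof}
The first equation of \eqref{NA} shows that the limit of $B_e$ is traceless, so $\xi$ is a cochain. At $z_e$ the same equation gives, for every $\delta\ne0$:
\begin{equation}\label{exact}
\tr(B_e(z_e)\rho_e)=0,
\end{equation}
whence \eqref{E}. It also says that $B_eh_e^{-1}$ is traceless. The second equation is the cyclic sum of $\tr(B_{12}h_{12}^{-1}\cdot h_{12}h_{23}h_{31})$. Since
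\[
h_{12}h_{23}h_{31}=m_{12}m_{23}m_{31}(1+\delta w_T+O(\delta^2)),
\]
dividing it by $\delta$ yields \eqref{T}. This proves i).

Take $y$ scalar in \eqref{stress}. This determines $\mu_e$ on the multiples of $m_e$, and shows that for some scalar $\nu_e=\nu_e(\delta)$:
\[
\mu_e(g)=\sum_{T\supset e}\lambda_T\frac{g(t_T)}{(t_T-z_e)^2}-\nu_e\,g(z_e)+O(\delta^2).
\]
For traceless $y$, equation \eqref{stress} then becomes:
\[
\delta\nu_e\la y(z_e),\rho_e\ra=\sum_{T\supset e}\lambda_T\frac{\la y(t_T),w_T\ra}{t_T-z_e}+O(\delta).
\]
Taking $y$ divisible by $m_e$, and then $y$ constant, we get ii), with $\lambda_e=\lim\delta\nu_e$.

In the same way, for traceless $c$, equation \eqref{hess} becomes:
\[
\nu_e\tr(cB_e(z_e))=\la c,u_e(z_e)\ra+o(1).
\]
Multiplying by $\delta$ gives $\lambda_er_e=0$. Taking $c=\rho_e$ and using \eqref{exact} gives $\la\rho_e,u_e(z_e)\ra=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
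Let $k\le15$. The equations \eqref{T} and \eqref{E} are part of those for $15$ planes, so they are independent by Lemma \ref{rank}. Lemma \ref{limit} gives $\sigma_0\le5\binom k2-\binom k3$ for small $\delta$. By \eqref{count} and semicontinuity, $d_A$ has rank at least $\binom{k+3}3$ on $\cM_0$, so it is surjective.

Let $k\ge16$. The same argument gives $\sigma_0\le3k$, hence $\dim\ker d_A\le4k^2-1$ on $\cM_0$. So equality holds, and $A$ is regular by Lemma \ref{lef}. In particular the kernel in degree $j=0$ does not jump in either degeneration. Thus $N_A$ tends, as $\epsilon\to0$, to the annihilator of $d\Phi(\cM_0)$. An element of this annihilator is determined by its vector $(\lambda_T)$, because $d\Phi$ maps onto the first two summands. By Lemma \ref{limit} and a comparison of dimensions, the space of these vectors tends to $N_\rho$ as $\delta\to0$.

By Proposition \ref{deg}, there is a $2$-dimensional subspace of $N_\rho$ with no nonzero degenerate element. Deform it, first to small $\delta$ and then to small $\epsilon$. By Lemma \ref{limit} and compactness of $\p^1$, for each nonzero $\lambda$ in the first deformation the solutions of \eqref{NA} and \eqref{hess} have dimension at most $9k$. By \eqref{count}, for each nonzero $\lambda$ in the second deformation the syzygies in $\cM_1$ killed by $\Psi_\lambda$ have dimension at most $14k^2-k-4$.

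This persists for general $A$, where it means that $\Psi_\lambda$ is injective. So the closed cone where $\Psi_\lambda$ is not injective meets some $2$-dimensional subspace of $N_A$ at most in $0$, and it has codimension at least $2$.
\end{proof}

\section{Injectivity of the pfaffian map}

It remains to read the ideal $I_A$ from the geometry of $P$ at $\Pf(A)$.

\begin{lemma}\label{local}
Let $m\le6$, with $(m,k)$ as in part B) of the main theorem. There is a dense open subset $\Omega\subset\cM_0$ such that any $A,A'\in\Omega$ with $\Pf(A)=\Pf(A')$ are congruent.
\end{lemma}

\begin{proof}
We choose $\Omega$ so that each $A\in\Omega$ is regular, $Y_A$ is smooth, $\cE_A$ is simple, and $f=\Pf(A)$ is a smooth point of $P$ with tangent space $(I_A)_k$. We also require the conclusion of \eqref{JI}, Lemma \ref{sextic} or Theorem \ref{surf}, whichever applies. Then $J=J_A$ depends only on $f$. By Lemma \ref{ideal}, it suffices to show that $(I_A)_{k-1}$ depends only on $f$. For $m=5,6$ this space equals $J$.

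Let $m=4$. The conormal space $N=N_A$ depends only on $f$. So does the second fundamental form of $P$, which is given for $\lambda\in N$ by:
\[
\mathrm{II}_\lambda(d_AB,d_AB')=\lambda(d_A^2(B,B')).
\]
Hence so do the spaces:
\[
R_\lambda=\{p\in J\mid\mathrm{II}_\lambda(xp,yq)=\mathrm{II}_\lambda(yp,xq)\text{ for all }q\in J\text{ and }x,y\in S_1\}.
\]
Let $p=d_A(C)$ with $C$ constant, and let $q\in J$. With the notation of \eqref{K}, we have:
\begin{equation}\label{key}
\mathrm{II}_\lambda(xp,yq)-\mathrm{II}_\lambda(yp,xq)=\Psi_\lambda(K_{x,y})(C).
\end{equation}

Let $N^\circ\subset N$ be the set where $\Psi_\lambda$ is injective for both $A$ and $A'$. Its complement has codimension at least $2$. We claim that:
\begin{equation}\label{span}
(I_A)_{k-1}=\sum_{\lambda\in N^\circ}R_\lambda.
\end{equation}
If $q\in R_\lambda$ with $\lambda\in N^\circ$, then \eqref{key} shows that all $K_{x,y}$ are trivial. So $q\in I_A$ by Lemma \ref{socle}.

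Conversely, by \eqref{key}, $R_\lambda$ contains $d_A(C)$ whenever $C$ annihilates $\im\Psi_\lambda$. So it suffices to show that any $\theta\in\bigcap_{\lambda\in N^\circ}\im\Psi_\lambda$ is zero. The map $\lambda\mapsto\Psi_\lambda^{-1}(\theta)$ is regular on $N^\circ$, hence it extends to $N$. It is homogeneous of degree $-1$, so it vanishes, and $\theta=0$.

This proves \eqref{span}. The same formula holds for $A'$, so $I_A=I_{A'}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $A$ be general. By Lemma \ref{lef} and Theorem \ref{surf}, the map $d_A:\cM_0\to S_k$ is surjective for $m=4$, $k\le15$ and for $m=5$, $k\le5$. In all other cases its kernel has dimension $4k^2-1$. This gives A).

We prove B) first for $m\le6$. We may take the set $\Omega$ of Lemma \ref{local} to be $\SL(V)$-invariant. Suppose that a component $Z$ of $\cM_0\setminus\Omega$ dominates $P$. By Lemma \ref{pic}, a very general point of $Z$ has finite stabilizer. Then $\dim Z\ge\dim P+4k^2-1=\dim\cM_0$, which is absurd. So the whole fibre of $\Pf$ over a general $f\in P$ lies in $\Omega$, and its elements are all congruent. Rescaling a matrix is a congruence, so B) follows.

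Now let $m\ge7$, let $A$ be general, and let $\Pf(A')=\Pf(A)$. By the case $m=6$, the restrictions of $A$ and $A'$ to a general $\p^5$ are congruent. We may thus assume that $A=A'$ on a general $\p^4$, where the stabilizer is $\{\pm1\}$ by Lemma \ref{pic}. On a general $\p^5$ through this $\p^4$, the congruence between $A$ and $A'$ must then be $\pm1$. So $A=A'$ on a dense set, hence everywhere.

We turn to C). The statement on the Picard group is Lemma \ref{pic}. Set $\cE=\cE_A$. The group $\HH^1(\Sym^2\cE(1-k))$ embeds in $\Ext^1_{\p^3}(\cE,\cE)$, whose elements are represented by first-order deformations $A+\epsilon B$ with $B$ linear. Its image is fixed by the duality $\cE\cong\cE^*(k-1)$, which acts as $B\mapsto-\tra B$. So we may take $B$ skew-symmetric. As the support is fixed, $d_A(B)$ is a multiple of $\Pf(A)$. Since $A$ is regular, $B$ lies in $\im\partial+\C A$, so the deformation is trivial. Thus $\HH^1$ vanishes. Also $\HH^0$ vanishes because $\cE$ is simple, and Riemann--Roch gives:
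\[
\hh^2(\Sym^2\cE(1-k))=\frac{k(k^2-18k+35)}6=\binom{k+3}3-(2k-1)^2.\qedhere
\]
\end{proof}

For $m\ge4$ and $k\ge3$, the only case where $\overline{\Pf}$ is generically finite and its degree is not given by our theorem is $(m,k)=(5,5)$. This leaves a question which goes back to \cite{Be}.

\begin{problem}
How many pfaffian representations does a general quintic threefold have?
\end{problem}

\end{document}
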